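# The closed subgroups of compactly generated totally disconnected locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Cornulier showed that some second countable totally disconnected locally compact groups are not closed subgroups of any compactly generated locally compact group. We determine exactly which ones are. The criterion is that, modulo a compact normal subgroup, a compact open subgroup has only finitely many isomorphism types of composition factors. We also characterise the closed subgroups of compactly generated simple totally disconnected groups. Finally, we answer the questions of Caprace and Cornulier on graphs of bounded degree and on real and $p$-adic Lie groups.

## 1. Introduction

Topological groups are Hausdorff. We write *l.c.* for locally compact and *t.d.l.c.* for totally disconnected locally compact. A *closed embedding* is a topological isomorphism onto a closed subgroup. An action on a graph is *continuous* if vertex stabilisers are open, and *proper* if they are moreover compact.

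### Previous results

Higman, Neumann and Neumann [HNN] proved that every countable group embeds in a finitely generated group. Hall [Ha] and Schupp [Sc] showed that the larger group can be taken simple.

Caprace and Cornulier [CC] studied the locally compact analogue. They proved that a σ-compact l.c. group has a closed embedding into a compactly generated one if it is abelian or compact-by-discrete. They also gave second countable t.d.l.c. groups, one metabelian and one topologically simple, with no such embedding.

Their obstruction comes from Abels' observation [Ab] that a compactly generated t.d.l.c. group acts properly and vertex-transitively on a connected locally finite graph. This action bounds the composition factors of a vertex stabiliser modulo the kernel; see Caprace–Reid–Willis [CRW]. Two sets of questions were left open in [CC].

* **[CC, Question 1.6].** Is every second countable real Lie group a closed subgroup of a compactly generated l.c. group? Of a compactly generated Lie group? What about $p$-adic Lie groups?
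* **[CC, Remark 2.3].** If a group has a non-trivial (respectively proper) continuous action on a connected graph of bounded degree, does it have such an action on a vertex-transitive one?

For simple groups, Smith's box product [Sm] turns suitable compactly generated permutation groups into compactly generated simple groups. Castellano et al. [C+] recently combined it with a finite wreath product, applied to a compactly generated group with a core-free compact open subgroup. In this way they constructed compactly generated simple groups from arbitrary compact linear groups over local fields. These constructions start from compactly generated groups.

To my knowledge, no converse to the Abels obstruction was known, and the questions above have remained open.

### New results

Call a set $\Sigma$ of isomorphism types of finite simple groups *admissible* if it is finite and contains every simple subquotient of each of its members. Examples are $\{\mathbf Z/p\}$ and the set $\Sigma_d$ of simple subquotients of $\mathrm{Sym}(d)$.

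A profinite group is *pro-$\Sigma$* if all composition factors of its finite continuous quotients lie in $\Sigma$. A t.d.l.c. group is *locally pro-$\Sigma$* if it has an open pro-$\Sigma$ subgroup. It has *bounded local composition factors* if it is locally pro-$\Sigma$ for some admissible $\Sigma$. Equivalently, a compact open subgroup has only finitely many types of composition factors.

**Theorem A.** *Let $H$ be a σ-compact l.c. group with compact identity component, for example a σ-compact t.d.l.c. group. The following are equivalent.*

1. *$H$ has a closed embedding into a compactly generated l.c. group.*
2. *$H$ has a compact normal subgroup $K$ such that $H/K$ is t.d.l.c. with bounded local composition factors.*
3. *$H$ acts continuously and properly on a connected graph of bounded degree.*
4. *$H$ acts continuously and properly on a connected, locally finite, vertex-transitive graph.*

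*If $H$ is totally disconnected, second countable, or both, then the group in (1) can be chosen with the same properties.*

Closed subgroups of compactly generated groups are σ-compact, so this settles the closed embedding problem for all t.d.l.c. groups. The metabelian example $(\prod'_p\mathbf Q_p)\rtimes\bigoplus_p\mathbf Z$ of [CC] fails (2): it has no non-trivial compact normal subgroup, and $\prod_p\mathbf Z_p$ is open in it.

The embedding can be made without introducing new composition factors, and with a bound on the degree that does not depend on $H$.

**Theorem B.** *Let $\Sigma$ be admissible and non-empty, and let $H$ be a second countable locally pro-$\Sigma$ group.*

*(a) There is a connected graph $Y$ of degree at most $6+\sum_{S\in\Sigma}(|S|+1)$ such that $H$ has a closed embedding into a closed vertex-transitive subgroup of $\mathrm{Aut}(Y)$ with pro-$\Sigma$ vertex stabilisers.*

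*(b) $H$ has a closed embedding into a non-discrete, compactly generated, abstractly simple, locally pro-$\Sigma$ group.*

*Consequently, a t.d.l.c. group is a closed subgroup of a compactly generated simple t.d.l.c. group if and only if it is second countable and has bounded local composition factors.*

In the last sentence "simple" may be read abstractly or topologically. For locally pro-$p$ groups the bound in (a) is $p+7$. This is optimal up to the additive constant, because a non-discrete locally pro-$p$ group has no faithful continuous action on a connected graph of degree less than $p$ [CC, Lemma 2.4].

**Corollary C.** *For every $d$ there is a $D$ with the following property. If $X$ is a connected graph of degree at most $d$, then $\mathrm{Aut}(X)$ has a closed embedding into $\mathrm{Aut}(Y)$ for some connected vertex-transitive graph $Y$ of degree at most $D$. In particular, both questions of [CC, Remark 2.3] have positive answers.*

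The last theorem answers all four parts of [CC, Question 1.6].

**Theorem D.**

*(a) Every second countable $p$-adic Lie group has a closed embedding into a compactly generated simple locally pro-$p$ group.*

*(b) There is a second countable, metabelian, one-dimensional $p$-adic Lie group with no continuous injective homomorphism into a compactly generated $p$-adic Lie group.*

*(c) There is a second countable, metabelian, one-dimensional real Lie group with no closed embedding into any compactly generated l.c. group.*

Part (c) shows that a non-compact identity component creates obstructions of a different kind. We do not classify the embeddable groups in that case.

### Method

Join a compact open subgroup $U$ to each of its conjugates by a chain of inclusions $B\lhd A$ with $A/B\in\Sigma$. We enlarge the group three times.

* First, we replace every inclusion by split inclusions.
* Second, we make split inclusions with isomorphic quotients conjugate. Then $H$ lies in a group generated by the normaliser of one compact open subgroup and finitely many other elements.
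* Third, we put that normaliser in a compactly generated group, adapting the use in [HNN] of an infinite rank subgroup of the free group of rank two.

Each stage enlarges the compact open subgroups. The compact groups needed solve recursive equations, whose tree-like form is suggested by the universal groups of Burger–Mozes [BM] and Smith [Sm]. We solve them by the standard inverse limit construction of a fixed point of a functor (cf. [Ad]). The splitting argument uses the cocycle from the Krasner–Kaloujnine embedding [KK].

## 2. Preliminaries

We use four standard facts.

**(P1)** Let an l.c. group $L$ be a subgroup of an abstract group $L'$. Consider the elements $g\in L'$ for which conjugation by $g$ restricts to a topological isomorphism between two open subgroups of $L$. These elements form a subgroup. If this subgroup is all of $L'$, then $L'$ has a unique group topology in which $L$, with its given topology, is open. Indeed, the identity neighbourhoods of $L$ then generate a conjugation-invariant filter on $L'$.

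This applies to HNN extensions of $L$ along topological isomorphisms between open subgroups. It also applies to amalgams of $L$ with compact groups over common open subgroups. If $L$ is σ-compact and countably many stable letters or compact groups are added, then $L'$ is σ-compact.

**(P2)** Suppose an l.c. group acts on a non-empty set $X$ with compact open stabilisers. Then the kernel is compact, and the quotient by the kernel maps by a closed embedding into $\mathrm{Sym}(X)$, with the topology of pointwise convergence.

**(P3)** [Ab] Let $G=\langle W,F\rangle$, where $W$ is a compact open subgroup and $F$ is finite and symmetric. Form the graph on $G/W$ with edges $\{gW,gfW\}$, for $g\in G$ and $f\in F\setminus W$. It is connected, $G$ acts vertex-transitively on it, and its degree is at most
$$\sum_{f\in F}[W:W\cap fWf^{-1}].$$
Every compactly generated t.d.l.c. group has such a *Cayley–Abels graph*.

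**(P4)** Let a compact group $V$ act continuously and faithfully on a connected graph, fixing a vertex $v$. Suppose that, for each vertex $w$, the group induced by $V_w$ on the neighbours of $w$ is pro-$\Sigma$, with $\Sigma$ admissible. Then $V$ is pro-$\Sigma$.

To see this, let $V_n$ be the pointwise stabiliser of the ball of radius $n$ about $v$. Each $V_n/V_{n+1}$ is a closed subgroup of a product of the induced groups, and $V=\varprojlim V/V_n$. In particular, the automorphism group of a connected graph of degree at most $d$ has pro-$\Sigma_d$ vertex stabilisers.

In Sections 3 and 4, $\mathcal C$ is a non-empty class of compact groups closed under isomorphisms, closed subgroups, Hausdorff quotients, extensions and countable products. It is then closed under inverse limits of sequences. We will use the classes of compact, compact metrisable, profinite, metrisable profinite, and pro-$\Sigma$ groups.

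## 3. Two enlargement lemmas

A *compact $L$-group* is a compact group with a jointly continuous action of $L$ by automorphisms.

Let $L$ be a σ-compact l.c. group. An *enlargement of $L$ by $C$* is a σ-compact l.c. group containing $C\rtimes L$ as an open subgroup, where $C$ is a compact $L$-group. The group $L$ is closed in every enlargement. If $V\le L$ is compact open, then $CV$ is compact open in the enlargement, and
$$CV\cap L=V,\qquad g(CV)g^{-1}=C\,gVg^{-1}\quad(g\in L).\tag{3.1}$$
If $B\lhd A\le L$, then $CB\lhd CA$ and $CA/CB\cong A/B$.

### 3.1 Coinduction and fixed points

Fix a countable family $(O_i)_{i\in I}$ of open subgroups of $L$, with repetitions allowed. A *system* is a family $\mathbf D=(D_i)_{i\in I}$ in which $D_i$ is a compact $O_i$-group. A morphism of systems is a family of continuous equivariant homomorphisms. Put
$$C(\mathbf D)=\prod_{i\in I}\{\phi_i:L\to D_i\mid \phi_i(xo)=o^{-1}\cdot\phi_i(x)\text{ for all }x\in L,\ o\in O_i\},$$
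with pointwise multiplication and the topology of pointwise convergence. As a compact group, this is the countable product $\prod_i D_i^{L/O_i}$.

Let $L$ act by $(g\phi)_i(x)=\phi_i(g^{-1}x)$. This action is jointly continuous. Indeed, fix $i$, $x$ and $g_0$. For $g$ near $g_0$, the element $o=x^{-1}g_0g^{-1}x$ lies in $O_i$, and $(g\phi)_i(x)=o^{-1}\cdot\phi_i(g_0^{-1}x)$.

Define
$$R_i(\mathbf D)=\{\phi\in C(\mathbf D):\phi_i(1)=1\}.$$
Consider also the elements $\phi$ such that $\phi_j=1$ for $j\ne i$ and $\phi_i$ is supported on $O_i$. They form a subgroup, which $\phi\mapsto\phi_i(1)$ identifies $O_i$-equivariantly with $D_i$. Thus, for every $i$,
$$C(\mathbf D)=D_i\times R_i(\mathbf D)\quad\text{as compact $O_i$-groups.}\tag{3.2}$$

Both $C$ and $R_i$ are functorial in $\mathbf D$. They commute with inverse limits of sequences, because they are products of copies of the $D_j$. For a fixed compact subgroup $B\le O_i$, the same is true of $\mathbf D\mapsto R_i(\mathbf D)\rtimes B$ and of its finite powers.

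**Lemma 3.1.** *Let $\Phi$ be a functor from systems to systems that commutes with inverse limits of sequences. Suppose it preserves the property that all members lie in $\mathcal C$. Then there is a system $\mathbf D$ with members in $\mathcal C$ such that $\mathbf D\cong\Phi(\mathbf D)$.*

*Proof.* Let $\mathbf 1$ be the system of trivial groups and $u:\Phi(\mathbf 1)\to\mathbf 1$ the unique morphism. Take $\mathbf D=\varprojlim\Phi^n(\mathbf 1)$, with transition maps $\Phi^n(u)$. Its members lie in $\mathcal C$, and
$$\Phi(\mathbf D)\cong\varprojlim\Phi^{n+1}(\mathbf 1)\cong\mathbf D.\qquad\blacksquare$$

### 3.2 Making split extensions conjugate

**Lemma 3.2.** *Let $L$ be a σ-compact l.c. group. For $j$ in a countable set, let $K_j\rtimes Q_j$ and $K_j'\rtimes Q_j'$ be subgroups of $L$, where $K_j,K_j'\in\mathcal C$ are compact open in $L$. Let $\theta_j:Q_j\to Q_j'$ be an isomorphism of the discrete complements.*

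*Then there is an enlargement of $L$ by some $C\in\mathcal C$ that contains elements $t_j$ with*
$$t_j(CK_j)t_j^{-1}=CK_j',\qquad t_jqt_j^{-1}=\theta_j(q)\quad(q\in Q_j).$$

*Proof.* Use two indices for each $j$. This gives a family $O_i=K_i\rtimes Q_i$, a fixed-point-free involution $i\mapsto\bar i$, and isomorphisms $\theta_i:Q_i\to Q_{\bar i}$ with $\theta_{\bar i}=\theta_i^{-1}$.

For a system $\mathbf D$, put $P_i(\mathbf D)=R_i(\mathbf D)\rtimes K_i$. This is a compact normal subgroup of $R_i(\mathbf D)\rtimes O_i$, so $Q_i$ acts on it by conjugation. Define
$$\Phi(\mathbf D)_i=P_{\bar i}(\mathbf D),$$
with $O_i$ acting through $O_i\to Q_i\xrightarrow{\theta_i}Q_{\bar i}$.

Lemma 3.1 gives a system $\mathbf D$ with members in $\mathcal C$ and $O_i$-equivariant isomorphisms $\varepsilon_i:D_i\to P_{\bar i}$, where we now omit $\mathbf D$ from the notation. Put $C=C(\mathbf D)\in\mathcal C$.

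The group $K_i$ acts trivially on $\Phi(\mathbf D)_i$, hence on $D_i$. So (3.2) gives a direct product decomposition
$$C\rtimes K_i=D_i\times(R_i\rtimes K_i)=D_i\times P_i,$$
and $Q_i$ normalises both factors. Define a topological isomorphism
$$\alpha_i:D_i\times P_i\longrightarrow D_{\bar i}\times P_{\bar i},\qquad
\alpha_i(d,x)=\bigl(\varepsilon_{\bar i}^{-1}(x),\varepsilon_i(d)\bigr).$$
By equivariance of $\varepsilon_i$ and $\varepsilon_{\bar i}$,
$$\alpha_i(qyq^{-1})=\theta_i(q)\,\alpha_i(y)\,\theta_i(q)^{-1}\qquad(q\in Q_i,\ y\in CK_i).$$
Hence $\alpha_i$ and $\theta_i$ combine to a topological isomorphism $CO_i\to CO_{\bar i}$ between open subgroups of $C\rtimes L$.

Form the HNN extension of $C\rtimes L$ along these isomorphisms, with one stable letter $t_j$ for each $j$. By (P1) it is the required enlargement. ∎

### 3.3 Replacing an extension by split extensions

Call an inclusion $B\lhd A$ *split* if $B$ has a complement in $A$.

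**Lemma 3.3.** *Let $L$ be a σ-compact l.c. group. Let $B_i\lhd A_i$ be countably many inclusions of compact open subgroups belonging to $\mathcal C$, and put $S_i=A_i/B_i$.*

*Then there is an enlargement of $L$ by some $C\in\mathcal C$ that contains compact open subgroups $E_i,E_i'\in\mathcal C$ such that the three inclusions*
$$CA_i\lhd E_i,\qquad E_i'\lhd E_i,\qquad CB_i\lhd E_i'$$
*are all split, with quotient isomorphic to $S_i$.*

*Proof.* Take $O_i=A_i$ and
$$\Phi(\mathbf D)_i=\bigl(R_i(\mathbf D)\rtimes B_i\bigr)^{S_i\setminus\{1\}}.$$
Here $A_i$ acts on every coordinate by conjugation in $R_i(\mathbf D)\rtimes A_i$. Choose $\mathbf D\cong\Phi(\mathbf D)$ by Lemma 3.1, and put $C=C(\mathbf D)$.

Fix $i$ and drop it from the notation. Let $P=R\rtimes A$, and let $\chi:P\to S$ be the natural map. Its kernel is $P_0=R\rtimes B$. Consider the fibre power
$$\Pi=\{(x_s)_{s\in S}\in P^S:\chi(x_s)\text{ does not depend on }s\}.$$

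Map $\Pi$ to $A=P/R$ using the coordinate indexed by $1\in S$. The diagonal copy of $A$ is a section of this map. Its kernel is
$$R\times P_0^{S\setminus\{1\}}\cong R\times D=C,$$
and this identification is $A$-equivariant by the choice of $\mathbf D$. We may therefore identify $C\rtimes A$ with $\Pi$. Under this identification, $C\rtimes B$ becomes $P_0^S$.

Let $\lambda(S)$ be a copy of $S$ acting on $P^S$ by $(\lambda_t x\lambda_t^{-1})_s=x_{t^{-1}s}$. It normalises $\Pi$ and $P_0^S$. Inside $P^S\rtimes\lambda(S)$, put
$$E=\Pi\rtimes\lambda(S),\qquad E'=P_0^S\rtimes\lambda(S).$$
These groups lie in $\mathcal C$. By construction, $CA\lhd E$ and $CB\lhd E'$ are split with quotient $S$.

The map $\bar\chi:E\to S$, $x\lambda_t\mapsto\chi(x_1)$, is a surjective homomorphism with kernel $E'$. It remains to find a section. Choose $a\in P^S$ with $\chi(a_s)=s$ for all $s$. In $P^S\rtimes\lambda(S)$ we have
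$$a\lambda_ta^{-1}=\bigl(a_s\,a_{t^{-1}s}^{-1}\bigr)_{s\in S}\;\lambda_t,
\qquad \chi\bigl(a_s\,a_{t^{-1}s}^{-1}\bigr)=s(t^{-1}s)^{-1}=t.$$
So the homomorphism $t\mapsto a\lambda_ta^{-1}$ takes values in $E$ and is a section of $\bar\chi$.

Finally, amalgamate $C\rtimes L$ with all the groups $E_i$ over the open subgroups $CA_i$, and apply (P1). ∎

## 4. The embedding

**Proposition 4.1.** *Let $H$ be a σ-compact l.c. group and $K$ a compact normal subgroup. Let $U\ge K$ be a compact open subgroup such that $U\in\mathcal C$ and $U/K$ is pro-$\Sigma$, with $\Sigma$ admissible. Let $\mathcal V$ be a countable set of open subgroups of $U$ containing $K$.*

*Then $H$ is a closed subgroup of an l.c. group $G$ with a compact open subgroup $W\in\mathcal C$ such that:*

*(i) $G$ is generated by $W$, three elements $a,b,t$ normalising $W$, and elements $f_S$ indexed by a subset of $\Sigma$, where $f_SWf_S^{-1}$ is a subgroup of index $|S|$ in $W$;*

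*(ii) every $V\in\mathcal V$ equals $H\cap gWg^{-1}$ for some $g\in G$.*

*Proof.* A *step* is an inclusion $B\lhd A$ of compact open subgroups in $\mathcal C$ with $A/B\in\Sigma$. A *chain* is a finite sequence of subgroups in which any two consecutive terms form a step, in one order or the other.

**Stage 0: choosing chains.** Let $V$ be open with $K\le V\le U$, and let $V^0$ be its normal core in $U$. Then $K\le V^0$, so the finite groups $U/V^0$ and $V/V^0$ have their composition factors in $\Sigma$. Composition series give a chain from $U$ down to $V^0$ and up to $V$.

For $h\in H$, apply this to $U\cap hUh^{-1}$, first inside $U$ and then inside $hUh^{-1}$. This gives a chain from $U$ to $hUh^{-1}$.

Since $H/U$ is countable, we can fix countably many chains starting at $U$ whose endpoints include all conjugates of $U$ and all members of $\mathcal V$.

**Stage 1: splitting the steps.** Apply Lemma 3.3 to all steps of these chains. We obtain an enlargement $L_1$ of $H$ by a group $C_1\in\mathcal C$. Replace each term $V$ by $C_1V$, and each step $B\lhd A$ by the chain
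$$C_1A,\quad E,\quad E',\quad C_1B.$$
We now have countably many chains in $L_1$ starting at $U_1=C_1U$, and all their steps are split.

**Stage 2: making the steps conjugate.** Apply Lemma 3.2 to $L_1$ with the following countable family of pairs:

* the pair $U_1,V$, with trivial complements, for each term $V$ of a chain;
* the pair $A=B\rtimes Q$, $A'=B'\rtimes Q'$, with any choice of complements and of an isomorphism $Q\to Q'$, for every two steps $B\lhd A$ and $B'\lhd A'$ of the chains with isomorphic quotients.

We obtain an enlargement $L_2$ of $L_1$ by a group $C_2\in\mathcal C$. Replace each term $V$ by $C_2V$. The resulting chains start at $U_2=C_2U_1$. In $L_2$, every term is conjugate to $U_2$, and any two steps with isomorphic quotients are conjugate as pairs of subgroups.

Consequently, for each $S\in\Sigma$ that occurs as a quotient, there is $f_S\in L_2$ such that every step of the chains with quotient $S$ is conjugate to
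$$f_SU_2f_S^{-1}\lhd U_2.$$
Let $N$ be the normaliser of $U_2$ in $L_2$, and let $J$ be the subgroup generated by $N$ and the $f_S$.

*Claim. Every term of every chain is $jU_2j^{-1}$ for some $j\in J$.*

Note first that if $gU_2g^{-1}=jU_2j^{-1}$ with $j\in J$, then $g\in jN\subseteq J$. Now let $B\lhd A$ be a step of a chain, with quotient $S$. For some $g\in L_2$,
$$A=gU_2g^{-1},\qquad B=(gf_S)U_2(gf_S)^{-1}.$$
If one of $A,B$ is a $J$-conjugate of $U_2$, then one of $g,gf_S$ lies in $J$. Hence both do, and both $A$ and $B$ are $J$-conjugates of $U_2$. The claim follows by induction along each chain.

For $h\in H$, (3.1) gives $hU_2h^{-1}=C_2C_1\,hUh^{-1}$, which is an endpoint of a chain. By the claim and the first observation in its proof, $h\in J$. Thus $H\le J$.

**Stage 3: generating the normaliser.** Since $L_2$ is σ-compact, $N/U_2$ is countable. Choose $n_1,n_2,\ldots\in N$ representing all its elements, with repetitions allowed.

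Let $F$ be the discrete free group on $a,b$. The elements $x_k=a^kba^{-k}$, for $k\ge1$, freely generate a subgroup $Q$. In $L_2\times F$, put
$$Q'=\langle n_kx_k:k\ge1\rangle.$$
Projection to $F$ shows that the $n_kx_k$ freely generate $Q'$ and that $Q'\cap U_2=1$. Both $Q$ and $Q'$ normalise $U_2$.

Apply Lemma 3.2 to the pair $U_2\times Q$, $U_2\rtimes Q'$ and the isomorphism $x_k\mapsto n_kx_k$. We obtain an enlargement $L_3$ of $L_2\times F$ by a group $C_3\in\mathcal C$. It contains an element $t$ that normalises $W=C_3U_2\in\mathcal C$ and satisfies
$$tx_kt^{-1}=n_kx_k\qquad(k\ge1).$$

Let $G$ be the open subgroup of $L_3$ generated by $W$, $a$, $b$, $t$ and the $f_S$. It contains $U_2$ and every $n_k=tx_kt^{-1}x_k^{-1}$. So it contains $N$, hence $J$, hence $H$. As $H$ is closed in $L_3$, it is closed in $G$. Property (i) follows from (3.1).

For $V\in\mathcal V$, the claim gives $j\in J\le G$ with $jU_2j^{-1}=C_2C_1V$. Then $jWj^{-1}=C_3C_2C_1V$. By three applications of (3.1), this group meets $H$ in $V$. This proves (ii). ∎

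## 5. Proofs of Theorem A, Theorem B(a) and Corollary C

We use a standard consequence of the Gleason–Yamabe theorem [MZ] and the theory of maximal compact subgroups. If $N$ is an l.c. group with $N/N^\circ$ compact, then $N$ has a largest compact normal subgroup, and the quotient by it is a Lie group.

**Proof of Theorem A.**

*(2) implies (1) and (4).* Let $U$ be the preimage of an open pro-$\Sigma$ subgroup of $H/K$, and apply Proposition 4.1. The resulting group $G$ is compactly generated. Its closed subgroup $H$ acts continuously and properly on the graph on $G/W$ given by (P3).

If $H$ is totally disconnected, second countable, or both, take $\mathcal C$ to be the class of profinite, compact metrisable, or metrisable profinite groups respectively. Since $W\in\mathcal C$ and $G/W$ is countable, $G$ has the corresponding properties.

*(4) implies (3).* A locally finite vertex-transitive graph has bounded degree.

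*(3) implies (2).* Take $K$ to be the kernel of the action, and use (P2) and (P4).

*(1) implies (2).* Let $H$ be closed in a compactly generated l.c. group $G$. Let $G$ act on a Cayley–Abels graph of $G/G^\circ$, of degree $d$, and let $N$ be the kernel. Then $G^\circ\le N$ and $N/G^\circ$ is compact. Let $M$ be the largest compact normal subgroup of $N$. It is normal in $G$, and $N/M$ is a Lie group.

Put $K=H^\circ(H\cap M)$. This is a compact normal subgroup of $H$ contained in $N$, and $H/K$ is totally disconnected. Choose a compact open subgroup $U$ of $H$ that contains $K$ and fixes a vertex.

By (P4), $U/(U\cap N)$ is pro-$\Sigma_d$. The group $(U\cap N)/K$ is a totally disconnected quotient of the compact Lie group $(U\cap N)/(U\cap M)$, so it is finite. Therefore $U/K$ has only finitely many types of composition factors. ∎

**Proof of Theorem B(a).** Apply Proposition 4.1 with $K=1$, with $U$ an open pro-$\Sigma$ subgroup, and with $\mathcal C$ the class of pro-$\Sigma$ groups. Take $\mathcal V$ to be a countable base of identity neighbourhoods consisting of open subgroups of $U$.

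Let $Y$ be the graph (P3) defined by the generators in (i) and their inverses. The elements $a^{\pm1},b^{\pm1},t^{\pm1}$ contribute at most $6$ to the degree. Each $f_S$ contributes at most $|S|$, and each $f_S^{-1}$ at most $1$. This gives the stated bound.

The kernel $Z=\bigcap_{g\in G}gWg^{-1}$ of the action is compact. By (ii),
$$H\cap Z\subseteq\bigcap_{V\in\mathcal V}V=1.$$
By (P2), both $H$ and $G/Z$ map by closed embeddings into $\mathrm{Aut}(Y)$. The group $G/Z$ is vertex-transitive, and its vertex stabiliser $W/Z$ is pro-$\Sigma$. ∎

**Proof of Corollary C.** We may assume $d\ge2$. The group $\mathrm{Aut}(X)$ is second countable and locally pro-$\Sigma_d$, so Theorem B(a) applies.

A continuous action on $X$ is a continuous homomorphism to $\mathrm{Aut}(X)$. Composing it with the closed embedding gives a continuous action on $Y$ with the same kernel. This action is proper if the original one is. ∎

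## 6. Simple groups

We deduce Theorem B(b) from B(a) using a finite wreath product followed by Smith's construction. This is the route taken in [C+, §3].

Let $M\le\mathrm{Sym}(X)$ and $N\le\mathrm{Sym}(Y)$ be non-trivial permutation groups on disjoint sets, and fix $y_0\in Y$. Define a tree $T$ as follows. Its vertices are the finite alternating words $x_1y_1x_2y_2\cdots$, including the empty word, with $x_i\in X$, $y_i\in Y$, $x_{i+1}\ne x_i$ and $y_i\ne y_{i-1}$. Each non-empty word is joined to the word obtained by deleting its last letter.

Colour each non-empty word by its last letter, and the empty word by $y_0$. The neighbours of each vertex are then coloured bijectively by $X$ or by $Y$. Smith's group $\mathcal U(M,N)$ consists of the bipartition-preserving automorphisms of $T$ that, at every vertex, induce a permutation of the neighbours' colours lying in $M$ or $N$, as appropriate. It carries the topology of pointwise convergence.

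**Theorem** (Smith [Sm, Theorem 1]). *Suppose that $M$ and $N$ are closed and compactly generated, have compact point stabilisers and finitely many orbits, and are generated by their point stabilisers. Suppose also that $N$ is transitive. Then $\mathcal U(M,N)$ is closed in $\mathrm{Aut}(T)$, locally compact, non-discrete, compactly generated and abstractly simple.*

**Proof of Theorem B(b).** We may assume $H\ne1$. By part (a), $H$ is closed in a compactly generated group $G$ that has an open pro-$\Sigma$ subgroup $W$ with trivial normal core. It suffices to embed $G$. Since $\Sigma$ is admissible and non-empty, it contains $\mathbf Z/p$ for some prime $p$.

*Embedding $G$ in a group generated by compact open subgroups.* The quotient $A=G/W[G,G]$ is a finitely generated discrete abelian group, which we write additively. Let $\pi:G\to A$ be the quotient map, and choose $m\ge1$ annihilating the torsion subgroup of $A$.

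The group $mA$ is free abelian. Choose a basis $\pi(g_1),\ldots,\pi(g_k)$ of it. The equation
$$m\pi(g)=\sum_{i=1}^k\chi_i(g)\pi(g_i)$$
defines continuous homomorphisms $\chi_i:G\to\mathbf Z$ that vanish on $W$.

Let $n\ge\max(2,m+k)$ be a power of $p$. Put
$$G^*=G^n\rtimes\mathbf Z/n,\qquad V=W^n\rtimes\mathbf Z/n,$$
where $\mathbf Z/n$ permutes the coordinates cyclically. Then $V$ is open and pro-$\Sigma$. Define
$$\iota(g)=\bigl(\underbrace{g,\ldots,g}_{m},\,g_1^{-\chi_1(g)},\ldots,g_k^{-\chi_k(g)},\,1,\ldots,1\bigr).$$
This is a closed embedding $G\to G^*$ with $\iota^{-1}(V)=W$.

Let $R$ be the normal closure of $V$ in $G^*$. The $n$ coordinate embeddings of $G$ all induce the same homomorphism $G\to G^*/R$. Its image is abelian because $n\ge2$, and it kills $W$. So it factors through $\pi$. The images under $\pi$ of the coordinates of $\iota(g)$ sum to zero. Hence $\iota(G)\le R$.

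Now $G$ is generated by $W$ and finitely many other elements. So $\iota(G)$ lies in a subgroup $M_0=\langle V_1,\ldots,V_r\rangle$ generated by finitely many conjugates of $V$, where $V_1=V$.

Let $M$ be the permutation group induced by $M_0$ on $X=\bigsqcup_jM_0/V_j$. By (P2), it is closed and compactly generated. It has finitely many orbits, and its point stabilisers are pro-$\Sigma$ and generate it. The kernel of the action of $G$ on $X$ is a normal subgroup contained in $W$, so it is trivial. By (P2), $G\to M$ is a closed embedding.

*Applying Smith's theorem.* Let $N=\mathrm{Alt}(\max(5,p))$ act on the set $Y$ of cosets of a subgroup of order $p$. As $N$ is simple, this transitive action is faithful and $N$ is generated by its point stabilisers. So Smith's theorem applies to $\mathcal U=\mathcal U(M,N)$.

Let $M$ act on $T$ by acting simultaneously on all the $X$-letters of a word. This gives a continuous homomorphism $M\to\mathcal U$. The action on the neighbours of the empty word gives a continuous inverse on the image. The image is thus locally compact, hence closed.

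Finally, let $P$ be the stabiliser in $\mathcal U$ of an edge. It is open in $\mathcal U$. For every vertex $w$, the group $P_w$ fixes a neighbour of $w$. So it acts on the neighbours of $w$ through a point stabiliser of $M$ or $N$. These point stabilisers have finite orbits. By induction on the distance from the edge, all orbits of $P$ are finite, so the closed group $P$ is compact. By (P4), it is pro-$\Sigma$. This proves (b).

For the last assertion of Theorem B, only necessity remains. A compactly generated topologically simple t.d.l.c. group either is compact, hence finite, or acts faithfully on its Cayley–Abels graphs. By (P2) and (P4), it is second countable with bounded local composition factors. Both properties pass to closed subgroups. ∎

## 7. Lie groups: proof of Theorem D

Every $p$-adic Lie group has an open pro-$p$ subgroup, so part (a) follows from Theorem B(b).

Let $\mathbf K$ be $\mathbf R$ or $\mathbf Q_p$. Let $V$ be the rational vector space with basis $e_1,e_2,\ldots$ and bilinear form $\langle e_i,e_j\rangle=\delta_{ij}$. Let $\Lambda$ be the multiplicative group of positive rationals. Give $V$ and $\Lambda$ the discrete topology, and define
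$$H_{\mathbf K}=(V\times\mathbf K)\rtimes(V\times\Lambda),\qquad
(y,\lambda)\cdot(x,z)=\bigl(\lambda x,\ \lambda(z+\langle x,y\rangle)\bigr).$$
This group is metabelian. Its normal subgroup $Z=\{0\}\times\mathbf K$ is open and has countable index. So $H_{\mathbf K}$ is a second countable one-dimensional Lie group over $\mathbf K$.

**Lemma 7.1.** *Every continuous homomorphism $\rho:H_{\mathbf K}\to\mathrm{GL}_n(\mathbf K)$ is trivial on $Z$.*

*Proof.* We use a commutation argument in the style of Abért [Abe]. Fix $q\in\mathbf Q$. Let $a_i=(qe_i,0)\in V\times\mathbf K$ and $b_j=(e_j,1)\in V\times\Lambda$. Then
$$b_ja_ib_j^{-1}a_i^{-1}=(0,q\delta_{ij})\in Z.$$
By finite dimensionality, some matrix $\rho(a_j)$ is a linear combination of the $\rho(a_i)$ with $i<j$. These all commute with $\rho(b_j)$, so $\rho(a_j)$ does too. Thus $\rho(0,q)=1$. Since $\mathbf Q$ is dense in $\mathbf K$, the lemma follows. ∎

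**Lemma 7.2.** *Let $\Gamma\le\mathrm{GL}_n(\mathbf K)$ be finitely generated, and let $v\in\mathbf K^n$. If $\lambda v\in\Gamma v$ for all $\lambda\in\Lambda$, then $v=0$.*

*Proof.* Otherwise, take $v$ as the first vector of a basis. The matrix entries of $\Gamma$ in this basis lie in a finitely generated subring $R$ of $\mathbf K$. The hypothesis gives $\mathbf Q\subseteq R$. But the quotient of a finitely generated commutative ring by a maximal ideal is a finite field, and $\mathbf Q$ has no unital homomorphism to a finite field. ∎

**Proof of (c).** Let $f:H_{\mathbf R}\to G$ be a continuous homomorphism to a compactly generated l.c. group. We show that $f(Z)$ lies in the largest compact normal subgroup of $G^\circ$. Since $Z\cong\mathbf R$ is closed and non-compact, $f$ is then not a closed embedding.

That compact subgroup is normal in $G$. After dividing by it, we may assume that $G^\circ$ is a Lie group, and we must show that $f(Z)=1$. Let $\mathfrak g$ be the Lie algebra of $G^\circ$, and let $\mathfrak z$ be the centre of $\mathfrak g$. Conjugation gives a continuous representation $\mathrm{Ad}:G\to\mathrm{GL}(\mathfrak g)$.

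Write $f(0,z)=\exp(zv)$ with $v\in\mathfrak g$. Lemma 7.1, applied to $\mathrm{Ad}\circ f$, gives $\mathrm{ad}\,v=0$. So $v\in\mathfrak z$.

The action of $G$ on $\mathfrak z$ factors through the t.d.l.c. group $G/G^\circ$. Since $\mathrm{GL}(\mathfrak z)$ has no small subgroups, this action has open kernel. Its image is therefore finitely generated. On the other hand,
$$\mathrm{Ad}(f(\lambda))v=\lambda v\qquad(\lambda\in\Lambda).$$
Lemma 7.2 gives $v=0$, as required. ∎

**Proof of (b).** Let $f:H_{\mathbf Q_p}\to G$ be a continuous homomorphism to a compactly generated $p$-adic Lie group with Lie algebra $\mathfrak g$. Then $f$ is analytic. Let $v\in\mathfrak g$ be the image of $1\in\mathbf Q_p=\mathrm{Lie}(Z)$ under its differential.

By Lemma 7.1 applied to $\mathrm{Ad}\circ f$, the vector $v$ lies in the centre $\mathfrak z$ of $\mathfrak g$. The representation of $G$ on $\mathfrak z$ has zero differential. Hence it has open kernel and finitely generated image. As before, $\mathrm{Ad}(f(\lambda))v=\lambda v$ for all $\lambda\in\Lambda$, so Lemma 7.2 gives $v=0$. Thus $f$ is trivial on an open subgroup of $Z$, and is not injective. ∎
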